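\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\homega}{\widehat{\omega}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Best and uniform approximation]{Best and uniform approximation, one dimension at a time}
\author{Claude}
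\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $0<m<n$, let $\cS_{m,n}$ be the joint spectrum of the uniform and ordinary exponents of approximation to a point in dimension $n$ by subspaces of dimension $m$ defined over a number field. We give short proofs of the theorem of Marnat and Moshchevitin on $\cS_{1,n}$ and $\cS_{n-1,n}$, and of the theorems of Rivard-Cooke and Roy on $\cS_{2,4}$ and $\cS_{3,5}$. Both inequalities of Marnat and Moshchevitin come from one elementary induction, applied at the two ends of a single sequence of minimal points. A parallel induction and an explicit construction determine $\cS_{m,n}$ for all $2\le m\le n-2$, in the range where the uniform exponent is at least $3\cdot 2^{m-2}-1$. It follows that Rivard-Cooke's conjectural description of $\cS_{m,n}$ is correct only in the cases already known.
\end{abstract}

\maketitle

\section{Introduction}

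Building on Schmidt's theory of heights of subspaces \cite{Sc1967}, Laurent \cite{La2009b} attached to a point of $\bR^n$ exponents $\omega_0,\dots,\omega_{n-2}$ which measure its approximation by rational subspaces of each dimension. Each $\omega_{m-1}$ has a uniform analogue $\homega_{m-1}$, and one would like to know the set $\cS_{m,n}$ of values of the pair $(\homega_{m-1},\omega_{m-1})$.

The extreme cases are simultaneous approximation ($m=1$) and small values of a linear form ($m=n-1$). After work of Jarn\'{\i}k \cite{Ja1954}, Laurent \cite{La2009a} and Moshchevitin \cite{Mo2012}, the answer was conjectured by Schmidt and Summerer \cite{SS2013b} and proved by Marnat and Moshchevitin \cite{MM2020}. The difficulty lies in two inequalities, which they obtain from nested patterns of minimal points. Nguyen, Po\"els and Roy \cite{NPR2020} found a shorter argument for $m=1$, based on a doubly indexed family of subspaces from Nguyen's thesis. Schleischitz \cite{Sl2019} found one for $m=n-1$ under an extra hypothesis on the minimal points. Rivard-Cooke \cite{Ri2019} derived both inequalities from parametric geometry of numbers. In the version of Rivard-Cooke and Roy \cite{RR2025}, one selects $n-2$ intervals in an $n$-system, sums inequalities over them, and eliminates the unknowns, separately for each of the two cases.

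Rivard-Cooke also proposed a description of $\cS_{m,n}$ for all $m$, and established it for $\cS_{2,4}$. In \cite{RR2025}, an unbounded part of $\cS_{3,5}$ is computed and shown to contradict that conjecture. The authors raise the possibility that it fails in all the remaining cases.

The purpose of this note is to prove these results more simply. For $m=1$ and $m=n-1$, we enlarge one subspace by one minimal point at a time and keep track of one number. This gives both inequalities at once, using little more than Hadamard's inequality. For the intermediate spectra, we run a similar induction on an $n$-system. It replaces the four cases examined in \cite[Sections 8 and 9]{RR2025}, and a sequence given in closed form shows that the resulting bound is sharp for large exponents. These arguments are no longer for general $(m,n)$ than for $(3,5)$, so they also decide the conjecture in every case.

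As in \cite{RR2025}, we use the correspondence between points and $n$-systems from \cite{R2015,PR2023}. Over $\bQ$, the inequalities of Marnat and Moshchevitin are proved without it. We do not need non-degenerate or backwards systems, nor the compactness of spectra and the density of self-similar systems from \cite{R2017}.

\section{Definitions and main results}

Throughout, $m$ and $n$ are integers with $0<m<n$, and $\ell=n-m$.

\subsection{Exponents of approximation}
Fix a number field $K$ and a place $w$ of $K$. For each place $v$, put $e_v=[K_v:\bQ_v]/[K:\bQ]$, let $|\ |_v$ extend one of the standard absolute values of $\bQ$, and let $\norm{\ }_v$ be the Euclidean norm if $v$ is Archimedean and the maximum norm if not. Given a non-zero $\uu\in K_w^n$ and a subspace $V$ of $K_w^n$ with a basis $\ux_1,\dots,\ux_m$ in $K^n$, put $\uX=\ux_1\wedge\cdots\wedge\ux_m$,
\[
 H(V)=\prod_v\norm{\uX}_v^{e_v}
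 \et
 D^*_\uu(V)=H(V)\Big(\frac{\norm{\uu\wedge\uX}_w}{\norm{\uu}_w\norm{\uX}_w}\Big)^{e_w}.
\]
Consider the conditions $H(V)\le Q$ and $D^*_\uu(V)\le Q^{-\omega}$. The supremum of the $\omega$ for which they can be met for all large $Q$ is $\homega_{m-1}(\uu)$. Asking this only for an unbounded set of $Q$ defines $\omega_{m-1}(\uu)$. The \emph{spectrum} $\cS_{m,n}\subseteq[0,\infty]^2$ is the set of values of $(\homega_{m-1},\omega_{m-1})$ at the points with $K$-linearly independent coordinates.

\subsection{Main results}
We agree that $\beta/\alpha=\infty$ whenever $\beta=\infty$, and we extend functions of $g$ to $g=\infty$ by continuity. Let
\[
 \varphi(g)=\frac{1+g+\cdots+g^{m-1}}{1+g^{-1}+\cdots+g^{-(\ell-1)}},
\]
and let $\cR_{m,n}$ be the set of pairs $(\alpha,\beta)$ with $m/\ell\le\alpha\le\beta\le\infty$ and $\alpha\le\varphi(\beta/\alpha)$. Since $\varphi$ is continuous and non-decreasing with $\varphi(1)=m/\ell$, these are the pairs such that $\alpha=\varphi(g)$ and $\beta\ge g\alpha$ for some $g\in[1,\infty]$. Rivard-Cooke's conjecture is that $\cS_{m,n}=\cR_{m,n}$. Our first goal is the theorem of Marnat and Moshchevitin, in the generality of \cite[Theorem 2.5]{RR2025}.

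\begin{theorem}\label{thm:MM}
We have $\cS_{m,n}=\cR_{m,n}$ for $m=1$ and for $m=n-1$. Explicitly, let $0<\alpha\le\beta\le\infty$ and $g=\beta/\alpha$. Then
\begin{itemize}
\item[(i)] $(\alpha,\beta)\in\cS_{1,n}$ if and only if $1+g^{-1}+\cdots+g^{-(n-2)}\le 1/\alpha\le n-1$;
\item[(ii)] $(\alpha,\beta)\in\cS_{n-1,n}$ if and only if $n-1\le\alpha\le 1+g+\cdots+g^{n-2}$.
\end{itemize}
\end{theorem}

The other values of $m$ are covered by a single statement.

\begin{theorem}\label{thm:mid}
Suppose that $2\le m\le n-2$, and put
\[
 \psi(g)=(1+g+\cdots+g^{m-1})-g^{m-2}.
\]
\begin{itemize}
\item[(i)] Every $(\alpha,\beta)\in\cS_{m,n}$ satisfies $\alpha\le\psi(\beta/\alpha)$.
\item[(ii)] A pair $(\alpha,\beta)$ with $\alpha\ge\psi(2)=3\cdot2^{m-2}-1$ lies in $\cS_{m,n}$ if and only if $\alpha=\psi(g)$ and $\beta\ge g\alpha$ for some $g\in[2,\infty]$.
\end{itemize}
\end{theorem}

The first two parts of the next statement are Theorems 2.7 and 2.8 of \cite{RR2025}.

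\begin{corollary}\label{cor}
{\rm (i)} The set $\cS_{2,4}$ is given by $\alpha\ge1$ and $\beta\ge\alpha^2$.

{\rm (ii)} The part of $\cS_{3,5}$ where $\alpha\ge5$ is given by $\alpha=g^2+1$ and $\beta\ge g\alpha$ with $g\in[2,\infty]$.

{\rm (iii)} We have $\cS_{m,n}=\cR_{m,n}$ if and only if $m\in\{1,n-1\}$ or $(m,n)=(2,4)$.
\end{corollary}

Section \ref{sec:pgn} states the result of parametric geometry of numbers that we use, and Section \ref{sec:cons} constructs points of the spectra. Theorem \ref{thm:MM} is proved in Section \ref{sec:MM}, and Theorem \ref{thm:mid} and its corollary in Section \ref{sec:mid}.

\section{Link with parametric geometry of numbers}\label{sec:pgn}

The following notion comes from \cite{SS2013a} and \cite[Section 2.5]{R2015}. A \emph{proper $n$-system} is a continuous, piecewise affine map $\uP=(P_1,\dots,P_n)\colon[q_0,\infty)\to\bR^n$ such that
\begin{itemize}
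\item[(S1)] $0\le P_1(q)\le\cdots\le P_n(q)$, these numbers sum to $q$, and $P_1$ is unbounded;
\item[(S2)] on each affine piece, one component has slope $1$ and the others are constant;
\item[(S3)] for $j<n$, the slope of $P_1+\cdots+P_j$ can drop from $1$ to $0$ only at points where $P_j=P_{j+1}$.
\end{itemize}
For $\ua=(a_1,\dots,a_n)\in\bR^n$, we write
\[
 S(\ua)=a_1+\cdots+a_\ell \et T(\ua)=a_{\ell+1}+\cdots+a_n.
\]
The next theorem is due to Roy for $\bQ\subset\bR$ (see \cite{R2015} and \cite[Proposition 3.1]{R2016}), and to Po\"els and Roy in general \cite[Proposition 10.6]{PR2023}. They state it in terms of $S/q=1/(1+T/S)$.

\begin{theorem}\label{thm:pgn}
For any $K$ and $w$, the set $\cS_{m,n}$ consists of the pairs
\[
 \Big(\liminf_{q\to\infty}\frac{T(\uP(q))}{S(\uP(q))},\
      \limsup_{q\to\infty}\frac{T(\uP(q))}{S(\uP(q))}\Big)
\]
attached to the proper $n$-systems $\uP$.
\end{theorem}

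Thus $\cS_{m,n}$ does not depend on $K$ and $w$. By (S1), its points satisfy
\begin{equation}\label{eq:trivial}
 m/\ell\le\alpha\le\beta.
\end{equation}

\section{Constructions}\label{sec:cons}

Let $\Delta$ be the set of $\ua\in\bR^n$ with $0<a_1\le\cdots\le a_\ell=a_{\ell+1}\le\cdots\le a_n$. For $\ua,\ub\in\Delta$, we write $\ua\prec\ub$ if there is $k\in\{1,\dots,\ell\}$ such that
\begin{equation}\label{eq:prec}
 a_j=b_j\quad(1\le j<k) \et a_{j+1}\le b_j\quad(k\le j<n).
\end{equation}
This implies that $a_j\le b_j$ for all $j$. The path used in the next proof is that of \cite[Proposition 5.3]{RR2025}. We allow coordinates to coincide and ask for no periodicity, so that limiting values are attained directly.

\begin{lemma}\label{lem:cons}
Let $\uv_1\prec\uv_2\prec\cdots$ be points of $\Delta$ whose first coordinates tend to infinity. Then $\cS_{m,n}$ contains
\[
 \Big(\liminf_{i\to\infty}\frac{T(\uv_i)}{S(\uv_i)},\
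      \limsup_{i\to\infty}\frac{T(\uv_{i+1})}{S(\uv_i)}\Big).
\]
\end{lemma}

\begin{proof}
View a point of $\Delta$ as the positions of $n$ particles on a vertical line. We pass from $\ua=\uv_i$ to $\ub=\uv_{i+1}$ by raising one particle at a time, in two rounds:
\begin{align*}
 &a_{\ell+1}\to b_n,\quad\text{then}\quad a_{j+1}\to b_j\ \text{ for } j=n-1,n-2,\dots,\ell+1;\\
 &a_{j+1}\to b_j\ \text{ for } j=\ell-1,\ell-2,\dots,k,\quad\text{then}\quad a_k\to b_\ell.
\end{align*}
Ranges may be empty and moves may have length zero. Do this for $i=1,2,\dots$, and let $\uP(q)$ be the ordered list of positions when their sum is $q$. Then (S1) and (S2) hold.

For $j\ne\ell$, the move ending at $b_j$ is followed by one starting at $a_j\le b_j$. The move ending at $b_\ell$ is followed by one starting at $b_{\ell+1}=b_\ell$. Hence the position of the particle in motion never jumps upwards. If the slope of $P_1+\cdots+P_j$ drops at $q$, this position has left limit at most $P_j(q)$ and right limit at least $P_{j+1}(q)$. So (S3) holds.

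The sum $S$ is constant in the first round, and $T$ is constant in the second. Thus $T/S$ rises from $T(\ua)/S(\ua)$ to $T(\ub)/S(\ua)$ and then falls to $T(\ub)/S(\ub)$. We conclude by Theorem \ref{thm:pgn}.
\end{proof}

Geometric progressions give the following known inclusion, as in \cite{SS2013b,MM2020,Ri2019} and \cite[Proposition 2.6]{RR2025}.

\begin{proposition}\label{prop:reg}
We have $\cR_{m,n}\subseteq\cS_{m,n}$.
\end{proposition}

\begin{proof}
Let $\alpha=\varphi(g)$ and $\beta\ge g\alpha$ with $g\in[1,\infty]$. For $i\ge1$, put $g_i=\min\{g,i\}$, $\rho_i=\min\{\beta/\alpha,i\}+1/i$ and
\[
 \uv_i=\rho_1\cdots\rho_{i-1}\,(1,g_i,\dots,g_i^{\ell-1},g_i^{\ell-1},\dots,g_i^{n-2})\in\Delta.
\]
Its first coordinate is at least $i$. As $\rho_i\ge g_i$ and $g_{i+1}\ge g_i$, we have $\uv_i\prec\uv_{i+1}$ with $k=1$. The ratio $T(\uv_i)/S(\uv_i)=\varphi(g_i)$ tends to $\alpha$. The ratio $T(\uv_{i+1})/S(\uv_i)$ is at least $\rho_i\varphi(g_i)$, with equality for large $i$ if $g<\infty$, so it tends to $\beta$. Lemma \ref{lem:cons} applies.
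\end{proof}

The next construction is needed only for Theorem \ref{thm:mid}. It borrows from \cite[Proposition 9.2]{RR2025} the idea of moving the lowest coordinates rarely.

\begin{proposition}\label{prop:sharp}
Let $2\le m\le n-2$ and $g\in[2,\infty)$. Then $\cS_{m,n}$ contains each $(\alpha,\beta)$ with $\alpha=\psi(g)$ and $g\alpha\le\beta\le\infty$.
\end{proposition}

\begin{proof}
For $i>\ell^2$, define the integer $s=s(i)$ by $s^2<i\le(s+1)^2$, and put
\begin{gather*}
 p_i=g^{s^2},\qquad x_i=g^i-p_i,\\
 y_i^*=\alpha g^i-(x_i+\cdots+x_{i+m-2}),\qquad y_i=\min\{y_i^*,x_{i+m-1}\}.
\end{gather*}
Since $g\ge2$, we have $p_i\le g^{i-1}\le x_i<g^i$. With $e=i+m-1$, the definition of $\psi$ gives
\[
 y_i^*\ge g^e-g^{e-1}\ge x_{e-1}
 \et
 y_i^*-x_e=p_i+\cdots+p_e-g^{e-1}.
\]
Write $p_e=g^{e-t}$ with $t\ge1$. At most $t$ of the terms $p_i,\dots,p_e$ are equal to $p_e$, and the others are $o(g^i)$ because the gaps between squares tend to infinity. Moreover $tp_e\le g^{e-1}$, since $t\le2^{t-1}$. Therefore
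\begin{equation}\label{eq:y}
 x_{i+m-2}\le y_i\le x_{i+m-1} \et y_i=y_i^*+o(g^i).
\end{equation}

Define $\mu_1=1$ and $\mu_{s+1}=\mu_s\min\{s,\beta/(g\alpha)\}$. With $s=s(i)$, set
\[
 \uv_i=\mu_s\big(
   \underbrace{g^{(s-\ell+2)^2},\dots,g^{s^2}}_{\ell-1},\ x_i,\
   \underbrace{x_i,\dots,x_{i+m-2}}_{m-1},\ y_i\big).
\]
By \eqref{eq:y}, this point lies in $\Delta$. Moreover $\uv_i\prec\uv_{i+1}$. Indeed, \eqref{eq:prec} holds with $k=\ell$ if $s(i+1)=s$. Otherwise it holds with $k=1$, because $x_i<g^{(s+1)^2}$ and $\mu_s\le\mu_{s+1}$. Finally, we have $S(\uv_i)\sim\mu_{s(i)}g^i$ and $T(\uv_i)\sim\alpha\mu_{s(i)}g^i$. So Lemma \ref{lem:cons} yields the point $(\alpha,\beta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:MM}}\label{sec:MM}

By \eqref{eq:trivial} and Proposition \ref{prop:reg}, it remains to show that the points of the two spectra satisfy $\alpha\le\varphi(\beta/\alpha)$, and we may work with $\bQ\subset\bR$. Fix a unit vector $\uu\in\bR^n$ with $\bQ$-linearly independent coordinates, and put
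\[
 h(\ux)=|\ux\cdot\uu| \et d(\ux)=\norm{\ux\wedge\uu},
\]
so that $\norm{\ux}^2=h(\ux)^2+d(\ux)^2$. For a primitive $\ux\in\bZ^n$, the line $\bR\ux$ and the hyperplane $\ux^\perp$ both have height $\norm{\ux}$, and $D^*_\uu$ takes on them the values $d(\ux)$ and $h(\ux)$ respectively.

\subsection{Minimal points}
On $\bZ^n\setminus\{0\}$, the functions $h$ and $d$ are positive, and $h(\ux)$ determines $\pm\ux$. Both take arbitrarily small values, by Dirichlet's theorem. Call a non-zero integer point $\ux$ \emph{minimal} if no non-zero integer point $\uy$ has $h(\uy)<h(\ux)$ and $d(\uy)\le d(\ux)$. Bounded sets contain finitely many integer points, so for each non-zero $\uy\in\bZ^n$ there is a minimal $\ux$ with $h(\ux)\le h(\uy)$ and $d(\ux)\le d(\uy)$.

Consequently, the minimal points with $\ux\cdot\uu>0$ form a two-sided sequence $(\ux_i)_{i\in\bZ}$ along which $h_i=h(\ux_i)$ increases from $0$ to $\infty$ and $d_i=d(\ux_i)$ decreases from $\infty$ to $0$. Moreover,
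\begin{equation}\label{eq:min}
 \text{no non-zero $\ux\in\bZ^n$ has $h(\ux)<h_{i+1}$ and $d(\ux)<d_i$.}
\end{equation}
The ratio $c_i=h_i/\norm{\ux_i}$ increases from $0$ to $1$.

\subsection{Adding one point}
For a non-zero rational subspace $V$ of $\bR^n$, the height $H(V)\ge1$ is the covolume of $V\cap\bZ^n$ in $V$. Let $\uu_V$ be the orthogonal projection of $\uu$ on $V$, and put
\[
 D(V)=H(V)\norm{\uu_V}.
\]
Minimal points are primitive, so $D(\bR\ux_i)=h_i$. We also have $D(\bR^n)=1$ and
\begin{equation}\label{eq:low}
 c_i\le\norm{\uu_V}\le D(V)\quad\text{whenever } \ux_i\in V.
\end{equation}
The following estimate is of the going-up type (cf.~\cite{Sc1967}).

\begin{lemma}\label{lem:up}
If $V$ contains $\ux_j$ but not $\ux_{j+1}$, then
\[
 D(V+\bR\ux_{j+1})\le\frac{2d_jh_{j+1}}{h_j}\,D(V).
\]
\end{lemma}

\begin{proof}
Put $W=V+\bR\ux_{j+1}$. The vector $\uy=\ux_{j+1}-(h_{j+1}/h_j)\ux_j$ is orthogonal to $\uu$, so $\norm{\uy}=d(\uy)\le2d_jh_{j+1}/h_j$. Write the exterior product of a basis of $V\cap\bZ^n$ as $\uz\wedge\mathbf{Z}$, where $\uz\in V$ and $\mathbf{Z}$ is the product of a basis of $V\cap\uu^\perp$. Then $\uz\wedge\mathbf{Z}\wedge\uy=\uz\wedge\mathbf{Z}\wedge\ux_{j+1}$ is the product of a basis of $W$ made of integer points, so its norm is at least $H(W)$. The distances from $\uz$ to $V\cap\uu^\perp$ and to $W\cap\uu^\perp$ are $h(\uz)/\norm{\uu_V}$ and $h(\uz)/\norm{\uu_W}$. Hence $D(V)=h(\uz)\norm{\mathbf{Z}}$ and
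\[
 D(W)\le h(\uz)\norm{\mathbf{Z}\wedge\uy}\le D(V)\norm{\uy}.\qedhere
\]
\end{proof}

\subsection{The induction}
As in \cite{NPR2020}, we follow the minimal points until they leave the current subspace. The partial sums $\sigma_k$ below also occur in that paper.

\begin{proposition}\label{prop:ind}
Let $\lambda>0$, $r\ge0$ and $\sigma=\lambda(1+r+\cdots+r^{n-2})$. Consider the conditions
\begin{equation}\label{eq:hyp}
 d_i\le h_{i+1}^{-\lambda} \et h_i\ge h_{i+1}^{\,r}.
\end{equation}
\begin{itemize}
\item[$(+)$] If they hold for all $i$ near $+\infty$, then $\sigma\le1$.
\item[$(-)$] If they hold for all $i$ near $-\infty$, then $\sigma\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\sigma_1=0$ and $\sigma_{k+1}=\lambda+r\sigma_k$, so that $\sigma_1\le\cdots\le\sigma_n=\sigma$. In case $(-)$, assume for a contradiction that $\sigma<1$. We claim that for each $k=1,\dots,n$ there are indices $i$, tending to the relevant end of $\bZ$, and rational subspaces $V\ni\ux_i$ of dimension $k$ with
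\begin{equation}\label{eq:claim}
 D(V)\le2^{k-1}h_i^{1-\sigma_k}.
\end{equation}
In case $(+)$, the claim for a given $k$ forces $\sigma_k\le1$, by \eqref{eq:low}. In case $(-)$, we have $\sigma_k<1$ and the claim forces $D(V)\to0$, which is absurd for $k=n$. So it suffices to prove the claim.

For $k=1$, take $V=\bR\ux_i$. Suppose that $i$ and $V$ satisfy \eqref{eq:claim} with $k<n$. Since $\uu\notin V$, we have $\norm{\uu_V}<1$. By \eqref{eq:low}, there is thus a least $j\ge i$ with $\ux_{j+1}\notin V$, and $\ux_j\in V$. This $j$ tends to the same end as $i$: in case $(+)$ because $j\ge i$, and in case $(-)$ because $c_j\le D(V)\to0$. So we may assume that \eqref{eq:hyp} holds at $j$. As $\sigma_k\le1$, we may also replace $i$ by $j$ in \eqref{eq:claim}. Then Lemma \ref{lem:up} gives
\[
 D(V+\bR\ux_{j+1})\le2^kh_j^{-\sigma_k}d_jh_{j+1}
   \le2^kh_{j+1}^{1-\lambda-r\sigma_k}=2^kh_{j+1}^{1-\sigma_{k+1}},
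\]
which is the claim for $k+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:MM}}]
(i) Let $(\alpha,\beta)=(\homega_0(\uu),\omega_0(\uu))$ and $0<a<\alpha$. For each large $Q$, some non-zero $\ux\in\bZ^n$ has $\norm{\ux}\le Q$ and $d(\ux)\le Q^{-a}$. Letting $Q$ increase to $h_{i+1}$ and using \eqref{eq:min}, we get $d_i\le h_{i+1}^{-a}$ for $i$ near $+\infty$. Case $(+)$ with $(\lambda,r)=(a,0)$ gives $a\le1$. Thus $\alpha\le1$, as required when $\beta=\infty$.

If $\beta<b<\infty$, we also have $d_i\ge h_i^{-b}$ near $+\infty$, where $\norm{\ux_i}\sim h_i$. So case $(+)$ applies with $(\lambda,r)=(a,a/b)$. Letting $(a,b)\to(\alpha,\beta)$, we obtain $\alpha\sum_{k=0}^{n-2}(\alpha/\beta)^k\le1$.

(ii) Let $(\alpha,\beta)=(\homega_{n-2}(\uu),\omega_{n-2}(\uu))$. The case $n=2$ is covered by (i), and for $n\ge3$ there is nothing to prove if $\beta=\infty$. So let $0<a<\alpha$ and $\beta<b<\infty$. Exchanging the roles of $h$ and $d$ above, we find $h_{i+1}\le d_i^{-a}$ and $h_i\ge d_i^{-b}$ for $i$ near $-\infty$. So case $(-)$ applies with $(\lambda,r)=(1/a,b/a)$. In the limit, $\alpha\le\sum_{k=0}^{n-2}(\beta/\alpha)^k$.
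\end{proof}

\section{Proof of Theorem \ref{thm:mid}}\label{sec:mid}

Here $m\ge2$ and $\ell\ge2$. Since $\psi$ is strictly increasing, part (ii) follows from part (i) and Proposition \ref{prop:sharp}, together with Proposition \ref{prop:reg} for the point $(\infty,\infty)$. Part (i) is clear if $\alpha\le1$ or $\beta=\infty$. By Theorem \ref{thm:pgn} and the continuity of $\psi$, it reduces to the following statement, where $S$ and $T$ stand for $S\circ\uP$ and $T\circ\uP$.

\begin{proposition}\label{prop:mid}
Let $1<\alpha\le\beta<\infty$ and $g=\beta/\alpha$. If a proper $n$-system $\uP$ satisfies $0<\alpha S\le T\le\beta S$ on its domain, then $\alpha\le\psi(g)$.
\end{proposition}

We cut the domain of $\uP$ much as in \cite[Section 4]{RR2025}. Call \emph{division point} a point where the slope of $S$ drops from $1$ to $0$. As $S$ and $T$ are unbounded, these points form an unbounded sequence. A \emph{cell} is the interval $[a,b]$ between two consecutive ones. On a cell, first $S$ is constant and then $T$ is constant, so $T(b)/S(a)$ is a value of $T/S$. With (S3), this gives
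\begin{equation}\label{eq:cell}
 P_{\ell+1}(a)=P_\ell(a)\le S(a)\le T(a)/\alpha
 \et
 T(b)\le\beta S(a)\le gT(a).
\end{equation}
For $j<n$, put $U_j=P_{j+1}+\cdots+P_n$. The next lemma is a form of \cite[Proposition 5.1]{RR2025}.

\begin{lemma}\label{lem:shift}
Let $[a,b]$ be a cell.
\begin{itemize}
\item[(i)] If $U_j$ is not constant on it, then $P_{i+1}(a)\le P_i(b)$ for $\ell\le i\le j$.
\item[(ii)] If $P_{\ell-1}$ is not constant on it, the same holds for $i=\ell-1$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), the sum $P_1+\cdots+P_i$ has slope $1$ just before $a$ and slope $0$ somewhere in the cell. In case (ii), it has slope $1$ somewhere in the cell and slope $0$ just after $b$. Either way, its slope drops at some $q\in[a,b]$, and $P_{i+1}(a)\le P_{i+1}(q)=P_i(q)\le P_i(b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mid}]
Put $\tau_{\ell+2}=g$ and $\tau_{j+1}=1+g\tau_j$, so that $\tau_n=\psi(g)$. We show that, for $j=\ell+2,\dots,n$, the inequality
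\begin{equation}\label{eq:ind}
 P_{\ell+1}+\cdots+P_j\le\tau_j\,T/\alpha
\end{equation}
holds at arbitrarily large division points. For $j=n$, this says that $\alpha\le\psi(g)$.

Choose a cell $[c',c]$, with $c$ large, on which $P_{\ell-1}$ is not constant. Let $[a,b]$ be the last cell with $b\le c$ on which $U_{\ell+1}$ is not constant. Since all components of $\uP$ are unbounded, these cells exist and $a$ tends to infinity with $c$. As $a\le c'$ and $U_{\ell+1}=T-P_{\ell+1}$ is constant on $[b,c]$, Lemma \ref{lem:shift} gives
\begin{align*}
 P_{\ell+1}(a)&=P_\ell(a)\le P_\ell(c')\le P_{\ell-1}(c),\\
 P_{\ell+2}(a)&\le P_{\ell+1}(b)=P_\ell(c)-\big(T(c)-T(b)\big).
\end{align*}
Adding these, and using $\alpha>1$ and \eqref{eq:cell}, we find
\[
 P_{\ell+1}(a)+P_{\ell+2}(a)\le\frac{T(c)}{\alpha}-\big(T(c)-T(b)\big)
   \le\frac{T(b)}{\alpha}\le\frac{gT(a)}{\alpha}.
\]
This proves \eqref{eq:ind} for $j=\ell+2$.

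Now suppose that \eqref{eq:ind} holds at a large division point $c$, for some $j<n$. Let $[a,b]$ be the last cell with $b\le c$ on which $U_j$ is not constant. Again $a$ tends to infinity with $c$. The inequality \eqref{eq:ind} is an upper bound for $1-U_j/T$, which is non-decreasing on $[b,c]$. So it also holds at $b$. By Lemma \ref{lem:shift} (i) and \eqref{eq:cell},
\[
 \sum_{i=\ell+1}^{j+1}P_i(a)\le P_{\ell+1}(a)+\sum_{i=\ell+1}^{j}P_i(b)
  \le\frac{T(a)+\tau_jT(b)}{\alpha}\le\frac{\tau_{j+1}T(a)}{\alpha}.
\]
This completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
For $(m,n)=(2,4)$, we have $\varphi(g)=\psi(g)=g$. So \eqref{eq:trivial}, Theorem \ref{thm:mid} (i) and Proposition \ref{prop:reg} give $\cS_{2,4}=\cR_{2,4}$, which is (i). Part (ii) is Theorem \ref{thm:mid} (ii) with $\psi(g)=g^2+1$. Finally, for $m,\ell\ge2$,
\[
 \varphi(2)\le\tfrac23(2^m-1)\le3\cdot2^{m-2}-1=\psi(2).
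\]
The first inequality is strict if $\ell>2$, and the second if $m>2$. In these cases, the point $(\psi(2),2\psi(2))$ lies in $\cS_{m,n}$ but not in $\cR_{m,n}$. With (i) and Theorem \ref{thm:MM}, this proves (iii).
\end{proof}

\section{Final remarks}

Schmidt and Summerer \cite{SS2013b} observed, for $n=4$, that the two parts of Theorem \ref{thm:MM} correspond under $(\alpha,\beta)\mapsto(1/\alpha,1/\beta)$. Marnat and Moshchevitin pass from one to the other by a hyperbolic rotation, and Rivard-Cooke and Roy by letting the parameter of a system tend to $-\infty$. Proposition \ref{prop:ind} expresses the same symmetry through the two ends of the sequence of minimal points.

Apart from $\cS_{2,4}$, we do not determine the intermediate spectra in the range $\alpha<\psi(2)$. The bound of Theorem \ref{thm:mid} (i) is not always sharp there, as the complementary results on $\cS_{3,5}$ in \cite[Section 10]{RR2025} show. Those results and the qualitative description in \cite[Theorem 2.9]{RR2025} are neither used nor reproved here.

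\end{document}
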